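\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,a4wide}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathrm{loc}}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Liq}{\mathcal{L}}
\newcommand{\Gas}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\wtv}{WTV}

\begin{document}

\title{A Short Proof of the Zero Mach Number Limit\\ for $\BV$ Solutions to $1$D Isentropic Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
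\maketitle

\begin{abstract}
\noindent
A slab of liquid lies between two columns of gas, and both fluids obey the 1D isentropic Euler equations. Colombo and Guerra proved that small $\BV$ data generate global entropy solutions, with bounds uniform in the Mach number of the liquid, and that the liquid becomes a rigid piston as this number tends to zero. We give a short, self-contained proof of both results, with all their estimates. Wave front tracking is replaced by Glimm's scheme on a mesh fitted to the two sound speeds. Each time step splits into changes of a single cell, and one scalar equation describes such a change, both inside the fluids and at the interfaces.
\end{abstract}

\section{Introduction}

This note concerns the low Mach number limit for discontinuous solutions of isentropic gas dynamics. For smooth solutions the limit is classical, see~\cite{KM1,KM2,MS} and the survey~\cite{Sch}. The 1D $\BV$ theory deals with a liquid, of Mach number $\kappa$, enclosed in a gas. The problem with $\kappa$ fixed is treated in~\cite{CS}. The limit $\kappa\to0$ is obtained in~\cite{CGS,GS} when the liquid obeys linear equations, and by Colombo and Guerra~\cite{CG} in the fully nonlinear case. See also~\cite{CG2} for the uniqueness of the limit, \cite{Liu} for the free piston problem and~\cite{ABP} for a related singular limit.

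Linear acoustics shows why uniform bounds can be expected. Consider
\[
k^2\,\partial_t p+\partial_z v=0\,,\qquad \partial_t v+\partial_z p=0\,,
\]
with $k=\kappa$ in the liquid and $k=1$ in the gas. A pressure jump $\gamma$ reaching an interface from the liquid yields a transmitted jump $\mu\gamma$ and a reflected jump $(\mu-1)\gamma$, where $\mu=2\kappa/(1+\kappa)$. Thus the wave bounces about $1/\kappa$ times, and each passage changes the velocity by about $\kappa\gamma$. Nonlinear interactions in the liquid carry a factor $\kappa^2$ and do not spoil this balance.

In~\cite{CG}, which contains the only proof for the nonlinear case that we know of, this mechanism is implemented by wave front tracking. That requires strips around the interfaces where the wave speeds are altered, the exclusion of cluster points of interactions, a separate functional bounding the size of rarefaction fronts, and five applications of the Implicit Function Theorem, uniform in $\kappa$. None of these is needed here, for three reasons.
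\begin{enumerate}
\item If the interfaces are nodes of a non-staggered Glimm scheme, a time step is a finite sequence of \emph{moves}, each changing the state in one cell. Up to a reflection, there is only one kind of move.
\item The effect of a move is given by a monotone scalar equation, from which the interaction estimates follow in a few lines.
\item Once wave sizes are multiplied by $k$, every move is a plain transport plus a controlled error, even at an interface. Hence the usual interaction potential on the whole line suffices, and a single count bounds the variation in time in both fluids.
\end{enumerate}
The $\Lp1$ estimates are then read off the equations. The price is Glimm's probabilistic consistency argument, which is short and is included.

From~\cite{CG} we keep the unknowns $(p,v)$, the pressure jump as wave size, the factorization~\eqref{eq:F} of the wave curves, the idea of weighting incoming, liquid and outgoing waves differently, and that of counting the waves headed for a given point. The scheme, the interaction potential and the consistency argument are due to Glimm~\cite{Glimm}; for non-staggered versions see~\cite{Col,HL}. The entropy identity~\eqref{eq:Lax} is due to Lax~\cite{Lax}. No result of~\cite{CG} is used.

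Section~\ref{sec:model} recalls the model, Section~\ref{sec:main} states the two theorems and Section~\ref{sec:TD} proves them.

\section{The Two Fluids}
\label{sec:model}

Let $z$ be the Lagrangian mass coordinate and $m>0$ the mass of the liquid. The liquid and the gas occupy $\Liq=\left]0,m\right[$ and $\Gas=\R\setminus\Liq$. Write $p$, $v$, $\tau$ for pressure, velocity and specific volume, and $\R^+=\left[0,+\infty\right[$. Given two pressure laws $P_g$, $P$ and a volume $\bar\tau>0$, set $\bar p=P(\bar\tau)$. The gas obeys $p=P_g(\tau)$, and the liquid obeys $p=\bar p+\kappa^{-2}\left(P(\tau)-\bar p\right)$. With $\T_g=P_g^{-1}$ and $\T=P^{-1}$, the equations for $u=(p,v)$ read
\begin{equation}
\label{eq:sys}
\begin{cases}
\partial_t\tau-\partial_z v=0\\
\partial_t v+\partial_z p=0\,,
\end{cases}
\qquad
\tau=\T_\kappa(z,p)=
\begin{cases}
\T\left(\bar p+\kappa^2(p-\bar p)\right) & z\in\Liq\\
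\T_g(p) & z\in\Gas\,.
\end{cases}
\end{equation}
They are imposed on the whole line, so they include the continuity of $p$ and $v$ at the interfaces $z=0$ and $z=m$. In the limit $\kappa\to0$ the liquid moves rigidly, with a velocity $v_l(t)$ governed by Newton's law:
\begin{equation}
\label{eq:lim}
\begin{cases}
\partial_t\T_g(p)-\partial_z v=0\,,\quad \partial_t v+\partial_z p=0\,, & z\in\Gas\\
m\,\dot v_l(t)=p(t,0-)-p(t,m+)\\
v(t,0-)=v(t,m+)=v_l(t)\,.
\end{cases}
\end{equation}

\section{Main Result}
\label{sec:main}

Both $P$ and $P_g$ are assumed to satisfy
\begin{description}
\item[(P):] $P\in\Ck2\left(\left]0,+\infty\right[;\left]0,+\infty\right[\right)$, $P'<0$ and $P''>0$.
\end{description}

\begin{definition}
\label{def:1}
A \emph{weak entropy solution} to~\eqref{eq:sys} is a map $u\in\Ck0(\R^+;\Lloc(\R))$, with $p>0$ and $u(t)\in\BV$ for all $t$, that solves~\eqref{eq:sys} in distributions and satisfies $\partial_t\eta+\partial_z\psi\le0$ in the interior of each phase, for every $\Ck1$ entropy pair $(\eta,\psi)$ of that phase with $\eta$ convex in $(\tau,v)$.
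\end{definition}

\begin{definition}
\label{def:2}
A \emph{solution} to~\eqref{eq:lim} consists of a weak entropy solution $(p^*,v^*)$ of the gas equations on $\Gas$, in the above sense, and of a function $v_l\in\mathbf{W}^{1,\infty}(\R^+)$, such that the last two lines of~\eqref{eq:lim} hold for a.e.~$t$.
\end{definition}

The slices $u(t,\cdot)$ and $u(\cdot,z)$ are those depending continuously in $\Lloc$ on $t$ and on $z$, respectively. Variations are computed on right continuous representatives, except that $u$ is taken left continuous at $z=m$, and $\tau$ is computed from this representative of $p$. The variation on $\Gas$ is the sum of those on its two closed half lines. Thus, as in~\cite{CG}, a jump of $u$ at an interface is charged to the gas, and the weighted total variation is
\begin{equation}
\label{eq:wtv}
\begin{aligned}
\wtv_\kappa(u)&=\tv(p,\R)+\tv(v,\Gas)+\kappa^{-1}\tv(v,\Liq)\\
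&=\tv(p,\R)+\tv(v,\R)+(\kappa^{-1}-1)\tv(v,\Liq)\,.
\end{aligned}
\end{equation}
By the second expression, it is lower semicontinuous in $\Lloc$ for $\kappa\le1$.

\begin{theorem}
\label{thm:kappa}
Let $P,P_g$ satisfy \textbf{(P)}, let $m>0$ and let $p_o$ be in the range of $P_g$. There are positive constants $\delta,\Delta,L$ and $\kappa_*<1$ with the following property. If $0<\kappa<\kappa_*$ and $\tilde u=(\tilde p,\tilde v)$ satisfies
\[
\wtv_\kappa(\tilde u)\le\delta\,,\qquad \|\tilde p-p_o\|_{\Lp\infty}\le\delta\,,
\]
then~\eqref{eq:sys} has a weak entropy solution $u^\kappa=(p^\kappa,v^\kappa)$ on $\R^+\times\R$ with initial datum $\tilde u$. Let $\tau^\kappa=\T_\kappa(z,p^\kappa)$, and let $(\Omega,k)$ be either $(\Liq,\kappa)$ or $(\Gas,1)$. Each of the three functions
\[
w=p^\kappa\,,\qquad w=v^\kappa/k\,,\qquad w=\tau^\kappa/k^2
\]
satisfies, for all $t,t_1,t_2\ge0$ and $z,z_1,z_2\in\Omega$,
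\begin{align}
\label{eq:est1}
\tv\left(w(t,\cdot),\Omega\right)&\le\Delta\,,&
\int_\Omega|w(t_2,z)-w(t_1,z)|\dd z&\le\frac Lk\,|t_2-t_1|\,,\\
\label{eq:est2}
\tv\left(w(\cdot,z),\R^+\right)&\le\frac\Delta k\,,&
\int_{\R^+}|w(t,z_2)-w(t,z_1)|\dd t&\le L\,|z_2-z_1|\,.
\end{align}
Moreover, for all $t,t_1,t_2\ge0$ and $z_1,z_2\in\R$,
\begin{equation}
\label{eq:est3}
\begin{gathered}
\wtv_\kappa\left(u^\kappa(t,\cdot)\right)\le\Delta\,,\qquad
\int_\R|v^\kappa(t_2,z)-v^\kappa(t_1,z)|\dd z\le L\,|t_2-t_1|\,,\\
\int_{\R^+}|u^\kappa(t,z_2)-u^\kappa(t,z_1)|\dd t\le L\,|z_2-z_1|\,.
\end{gathered}
\end{equation}
\end{theorem}

These inequalities contain all those of~\cite[Theorem~3.3]{CG}, where they are listed separately for $p$, $v$ and $\tau$. There are two small gains: the pressure laws need only be $\Ck2$ rather than $\Ck3$, and the last bound in~\eqref{eq:est3} holds for the pressure with $L$ in place of $L/\kappa$. The next statement is~\cite[Theorem~3.4]{CG}.

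\begin{theorem}
\label{thm:limit}
In the setting of Theorem~\ref{thm:kappa}, let $v_o\in\R$ and assume
\[
\|\tilde p-p_o\|_{\Lp\infty}\le\delta\,,\qquad \tv(\tilde p)+\tv(\tilde v)\le\delta\,,\qquad \tilde v=v_o\ \mbox{ on }[0,m]\,.
\]
Then Theorem~\ref{thm:kappa} provides a solution $u^\kappa$ for each $\kappa\in\left]0,\kappa_*\right[$. Every sequence $\kappa\to0$ has a subsequence along which, for suitable $v^*$, $p^*$ and $v_l$, the following holds.
\begin{enumerate}
\item For all $t\ge0$, $v^\kappa(t,\cdot)\to v^*(t,\cdot)$ in $\Lloc(\R)$ and $p^\kappa(t,\cdot)\to p^*(t,\cdot)$ in $\Lloc(\Gas)$. In $\Lloc(\R^+)$, $v^\kappa(\cdot,z)\to v^*(\cdot,z)$ for all $z\in\R$ and $p^\kappa(\cdot,z)\to p^*(\cdot,z)$ for all $z\in\Gas$.
\item The bounds \eqref{eq:est1}--\eqref{eq:est2} hold with $k=1$ for $w=v^*$, $\Omega=\R$ and for $w=p^*$, $\Omega=\Gas$.
\item $v^*(t,z)=v_l(t)$ a.e.~on $\R^+\times\Liq$. The pair $(p^*,v^*_{|\Gas})$ and $v_l$ solve~\eqref{eq:lim}, with initial data $\tilde u_{|\Gas}$ and $v_o$.
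\item On $\R^+\times\Liq$, $\tau^\kappa\to\bar\tau$ uniformly, and $p^\kappa$ converges weakly$^\star$ in $\Lp\infty$ to
\[
p_l(t,z)=\left(1-\frac zm\right)p^*(t,0-)+\frac zm\,p^*(t,m+)\,.
\]
\end{enumerate}
\end{theorem}

\section{Technical Details}
\label{sec:TD}

Fix a compact interval $J$, centered at $p_o$, of positive length and contained in the range of $P_g$. Consider one of the two fluids, with $k=\kappa$ for the liquid and $k=1$ for the gas. The reciprocal of its sound speed is $a(p)=\sqrt{-\partial_p\T_\kappa(z,p)}$, a decreasing function of $p$. By~\eqref{eq:sys} and \textbf{(P)}, there is a constant $M\ge1$ such that, for all small $\kappa$ and all $p,q\in J$,
\begin{equation}
\label{eq:a}
k/M\le a(p)\le Mk\,,\qquad |a(p)-a(q)|\le Mk^3\,|p-q|\,.
\end{equation}
Extend $a$ from $J$ to $\R$ by constants, so that~\eqref{eq:a} holds everywhere. The extension is only a convenience, since all pressures will turn out to lie in $J$. Set $C=2M^4$ and choose $\kappa_*\le1/C$ so that~\eqref{eq:a} holds for $\kappa<\kappa_*$. Define
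\begin{equation}
\label{eq:F}
\phi(p,q)=(p-q)\,F(p,q)\,,\qquad
F(p,q)=
\begin{cases}
\int_0^1a\left(q+s(p-q)\right)\dd s & p\le q\\[4pt]
\left(\int_0^1a^2\left(q+s(p-q)\right)\dd s\right)^{1/2} & p\ge q\,.
\end{cases}
\end{equation}
These are the usual wave curves of the $p$-system. If a wave runs into the state $(q,v)$ and leaves the pressure $p$ behind, then the velocity behind it is $v+\phi(p,q)$ if it travels to the right, and $v-\phi(p,q)$ if it travels to the left. We call $p-q$ its \emph{size}. A wave of negative size is a rarefaction, and one of positive size is a shock with speed $\lambda=\pm1/F(p,q)$. All speeds are nonzero and at most $M/k$ in modulus.

These shocks dissipate every convex entropy. Indeed, call $U_o$ and $U$ the values of $(\tau,v)$ ahead of and behind the shock. Differentiating the Rankine--Hugoniot conditions in $p$ gives
\begin{equation}
\label{eq:Lax}
\frac{\mathrm d}{\mathrm dp}\Big[\psi(U)-\psi(U_o)-\lambda\left(\eta(U)-\eta(U_o)\right)\Big]
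=\frac{\mathrm d\lambda}{\mathrm dp}\,\Big[\eta(U_o)-\eta(U)-D\eta(U)(U_o-U)\Big].
\end{equation}
The last bracket is nonnegative and $|\lambda|$ increases with $p$. So the first bracket has the sign of $\lambda$, which is the entropy inequality.

\begin{lemma}
\label{lem:phi}
On all of $\R^2$:
\begin{enumerate}
\item[(a)] $k/M\le F\le Mk$, and $F$ is Lipschitz with constant $Mk^3$ in each variable;
\item[(b)] the difference quotients of $\phi(\cdot,q)$ and of $-\phi(p,\cdot)$ lie in $[k/M,M^3k]$;
\item[(c)] $\phi(p,q)=\phi(p,s)+\phi(s,q)$ whenever $p\le s\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
On either side of the diagonal $F$ is a norm of $s\mapsto a(q+s(p-q))$, and the two definitions agree on the diagonal. Hence (a) follows from~\eqref{eq:a} and the triangle inequality. For $p\le q$ we have $\phi=\int_q^pa$, which gives (c), and (b) in this region. For $p>q$ we have $\phi^2=(p-q)\int_q^pa^2$, so $\partial_p\phi=(F^2+a^2(p))/(2F)$ and $-\partial_q\phi=(F^2+a^2(q))/(2F)$. Both lie in $[k/M,M^3k]$.
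\end{proof}

\paragraph{Riemann Solvers.}
Divide the liquid into $N$ cells of length $m/N$ and the gas into cells of length $\kappa m/N$. Denote the cells by $I_j=\left]z_j,z_{j+1}\right[$, $j\in\mathbb Z$, with $z_0=0$ and $z_N=m$. Let $k_j$, $F_j$, $\phi_j$ refer to the fluid in $I_j$. A \emph{configuration} is a step function with values $u_j=(p_j,v_j)$ on $I_j$ and finitely many jumps.

The Riemann problem at $z_j$ is solved by a wave entering $I_{j-1}$ and a wave entering $I_j$. Between them $(p,v)$ is constant, so the construction is the same whether or not $z_j$ is an interface. The middle pressure $\pi_j$ is the solution to
\begin{equation}
\label{eq:RP}
\phi_{j-1}(\pi_j,p_{j-1})+\phi_j(\pi_j,p_j)=v_{j-1}-v_j\,,
\end{equation}
which exists and is unique by Lemma~\ref{lem:phi}(b). Thus $I_j$ contains a wave traveling to the left and one traveling to the right, of respective sizes
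\[
\alpha_j=\pi_{j+1}-p_j\,,\qquad \beta_j=\pi_j-p_j\,.
\]
Their total size $V=\sum_j\left(|\alpha_j|+|\beta_j|\right)$ satisfies
\begin{equation}
\label{eq:equiv}
\frac{V}{2M}\le\wtv_\kappa(u)=\sum_j\left(|p_j-p_{j-1}|+\frac{|v_j-v_{j-1}|}{\max\{k_{j-1},k_j\}}\right)\le2MV\,.
\end{equation}
Indeed, $\alpha_{j-1}-\beta_j=p_j-p_{j-1}$, while~\eqref{eq:RP} reads $F_{j-1}\alpha_{j-1}+F_j\beta_j=v_{j-1}-v_j$. By Lemma~\ref{lem:phi}(a), these two relations give the upper bound, and solving them for $\alpha_{j-1}$ and $\beta_j$ gives the lower one.

\paragraph{Definition of the Algorithm.}
Take the time step $h=\kappa m/(3MN)$, so that in one step a wave covers at most a third of its cell. Fix a sequence $\vartheta=(\vartheta_n)_{n\ge0}$ in $\left]0,1\right[$. For $|j|\le N^2$, let $u^0_j$ be the value of $\tilde u$ at the midpoint of $I_j$, and extend $u^0$ by constants on both sides. Given the configuration $u^n$, solve all its Riemann problems for a time $h$, and let $u^{n+1}_j$ be the value of the solution at $z_j+\vartheta_n|I_j|$ (on a shock, the value ahead of it). This makes sense as long as all the $p_j$ and $\pi_j$ lie in $J$. Set $u^h=u^n_j$ on $\left[nh,(n+1)h\right[\times I_j$.

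A \emph{right move} of size $\gamma$ in $I_j$ replaces $u_j$ by one of the states in the wave $\beta_j$ and leaves all other cells unchanged. Using primes for the values after the move,
\begin{equation}
\label{eq:move}
u_j'=\left(p_j+\gamma,\;v_j+\phi_j(p_j+\gamma,p_j)\right),\qquad
\begin{cases}
\gamma\in[\beta_j,0] & \mbox{if }\beta_j\le0\\
\gamma\in\{0,\beta_j\} & \mbox{if }\beta_j>0\,.
\end{cases}
\end{equation}
\emph{Left moves} are the mirror images of right moves under $z\to m-z$, $v\to-v$.

\emph{Each time step is a finite sequence of moves, at most one in each cell.} Indeed, if $\vartheta_n\le1/2$, then $u^{n+1}_j$ is a state in the wave $\beta_j$, which depends only on $u^n_{j-1}$ and $u^n_j$. Update the finitely many cells with $\beta_j\ne0$ one at a time, from right to left. When $I_j$ is reached, $u^n_{j-1}$ and $u^n_j$ are still in place, so its update is a right move. The case $\vartheta_n>1/2$ is symmetric.

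\paragraph{Interaction Estimates.}
Let $d(x,y)=0$ if $x,y\le0$, and $d(x,y)=|xy|$ otherwise. As a function of $x$, $d(x,y)$ equals either $|x|\,|y|$ or $\max\{x,0\}\,|y|$. Hence it is subadditive, additive on numbers of equal sign, and Lipschitz with constant $|y|$.

\begin{lemma}
\label{lem:move}
A right move of size $\gamma$ in $I_j$ changes only three waves: for some $\rho\in\R$,
\[
\beta_j'=\beta_j-\gamma\,,\qquad \alpha_j'=\alpha_j+\rho\,,\qquad \beta_{j+1}'=\beta_{j+1}+\gamma+\rho\,.
\]
\begin{enumerate}
\item[(i)] If $z_{j+1}$ is not an interface, then $|\rho|\le Ck_j^2\left(|\gamma\alpha_j|+d(\gamma,\beta_{j+1})\right)$.
\item[(ii)] If $z_{j+1}$ is an interface, then $\gamma+\rho=\mu\gamma$ with $k_j/C\le\mu\le Ck_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:move} and Lemma~\ref{lem:phi}(c), $\pi_j$ still solves~\eqref{eq:RP} after the move. So $\pi_{j+1}$ is the only middle pressure that changes, and defining $\rho$ by $\pi'_{j+1}=\pi_{j+1}+\gamma+\rho$ gives the three identities. Write $p,q,\pi$ for $p_j,p_{j+1},\pi_{j+1}$. Subtracting the equations~\eqref{eq:RP} at $z_{j+1}$ before and after the move, we see that $\pi+\gamma+\rho$ is the zero of
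\[
f(x)=\phi_j(x,p+\gamma)-\phi_j(\pi,p)-\phi_j(p+\gamma,p)+\phi_{j+1}(x,q)-\phi_{j+1}(\pi,q)\,.
\]
By Lemma~\ref{lem:phi}(b), the slopes of $f$ lie between $(k_j+k_{j+1})/M$ and $M^3(k_j+k_{j+1})$. We get (ii) by evaluating $f$ at $\pi$, and (i) by evaluating it at $\pi+\gamma$.

By Lemma~\ref{lem:phi}(b) again, $f(\pi)=-c\gamma$ with $2k_j/M\le c\le2M^3k_j$. At an interface $1\le k_j+k_{j+1}\le2$, and (ii) follows.

In case (i) the two cells contain the same fluid. Drop the indices, so that $\alpha=\pi-p$ and $\beta=\pi-q$. Then
\begin{align*}
f(\pi+\gamma)={}&\alpha\left[F(\pi+\gamma,p+\gamma)-F(\pi,p)\right]+\gamma\left[F(\pi+\gamma,\pi)-F(p+\gamma,p)\right]\\
&+\left[\phi(\pi+\gamma,q)-\phi(\pi+\gamma,\pi)-\phi(\pi,q)\right].
\end{align*}
By Lemma~\ref{lem:phi}(a), the first line is at most $4Mk^3|\gamma\alpha|$ in modulus. The second line vanishes if $\beta,\gamma\le0$, by Lemma~\ref{lem:phi}(c). In any case it equals
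\[
\beta\left[F(\pi+\gamma,q)-F(\pi,q)\right]+\gamma\left[F(\pi+\gamma,q)-F(\pi+\gamma,\pi)\right],
\]
so its modulus is at most $2Mk^3d(\gamma,\beta)$. Since the slopes of $f$ are at least $2k/M$, we obtain (i).
\end{proof}

\begin{proposition}
\label{prop:stab}
There are $\delta_o,C_o>0$, depending only on $M$, with the following property. Start from a configuration of total size $V_o\le\delta_o$ and perform any finite sequence of moves. Then $V\le C_oV_o$ throughout and, for every $i$,
\[
k_i\sum_{\text{moves in }I_i}|\gamma|\le C_oV_o\,.
\]
\end{proposition}

\begin{proof}
Set $x_j=k_j\alpha_j$, $y_j=k_j\beta_j$, $K=3C+1$, and define
\begin{align*}
W&=\sum_{j<0}\left(|\alpha_j|+K|\beta_j|\right)+2\sum_{0\le j<N}\left(|\alpha_j|+|\beta_j|\right)+\sum_{j\ge N}\left(K|\alpha_j|+|\beta_j|\right),\\
Q&=\sum_{l\le j}|y_l\,x_j|+\sum_{l<j}\left(d(x_l,x_j)+d(y_l,y_j)\right),\qquad
A_i=\sum_{l\le i}|y_l|+\sum_{l\ge i}|x_l|\,.
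\end{align*}
By symmetry, it suffices to see how these quantities change in a right move in $I_j$. Put
\[
g=k_j\gamma\,,\qquad D=|g\,x_j|+d(g,y_{j+1})\,,\qquad
E=\begin{cases}D&\mbox{in case (i) of Lemma~\ref{lem:move}}\\ |g|&\mbox{in case (ii).}\end{cases}
\]
The move first \emph{transports} $g$, replacing $(y_j,y_{j+1})$ by $(y_j-g,y_{j+1}+g)$. Then it adds the \emph{errors} $k_j\rho$ to $x_j$ and $k_{j+1}(\gamma+\rho)-g$ to $y_{j+1}$. Each error is at most $CE$ in modulus. In case (i) both equal $k_j\rho$, and $|\rho|\le CD$. In case (ii) they equal $(\mu-1)g$ and $(k_{j+1}\mu/k_j-1)g$, where $\mu$ and $k_{j+1}\mu/k_j$ lie in $[0,C]$.

By~\eqref{eq:move}, $g$ and $y_j-g$ have the same sign and $d(y_j-g,g)=0$. So the transport lowers $|y_jx_j|$ by $|gx_j|$, and it lowers $d(y_j,y_{j+1})$ by at least $d(g,y_{j+1})$. By subadditivity, it does not increase the sum of the other terms of $Q$. It does not increase $A_i$ either, and it lowers $A_j$ by $|g|$. Taking the errors into account,
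\begin{equation}
\label{eq:QA}
Q'-Q\le-D+2CVE\,,\qquad
A_i'-A_i\le2CE-\begin{cases}|g|&\mbox{if }i=j\\0&\mbox{if }i\ne j\,.\end{cases}
\end{equation}
Next, Lemma~\ref{lem:move} gives
\[
W'-W\le
\begin{cases}
2K|\rho|\le2KCE & \mbox{in case (i),}\\
\left(-K+|\mu-1|+2\mu\right)|\gamma|\le-E & \mbox{if }z_{j+1}=0\,,\\
\left(-2+2(1-\mu)+\mu\right)|\gamma|=-\mu|\gamma|\le-E/C & \mbox{if }z_{j+1}=m\,,
\end{cases}
\]
where the last line uses $\kappa/C\le\mu\le C\kappa\le1$. Let $H=2KC+1$ and $\Upsilon=W+HQ$. In all cases,
\[
\Upsilon'-\Upsilon\le\left(-\frac1C+2CHV\right)E\le-\frac E{2C}\qquad\mbox{provided }V\le\frac1{4C^2H}\,.
\]
Since $V\le\Upsilon\le KV+HV^2$, the choice $\delta_o=1/\left(4C^2H(K+H)\right)$ ensures by induction that this condition always holds. Therefore $V\le(K+H)V_o$ throughout, and the sum of $E$ over all moves is at most $2C(K+H)V_o$. Finally, sum the second inequality in~\eqref{eq:QA} over all moves. As $A_i$ is nonnegative and initially at most $V_o$, the claim follows with $C_o=1+4C^2(K+H)$.
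\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:kappa}]
\emph{Step 1: bounds on the scheme.}
Sampling does not increase any term in the second line of~\eqref{eq:wtv}, so $V_o\le2M\delta$ by~\eqref{eq:equiv}. Choose $\delta$ so that $2M\delta\le\delta_o$ and $(1+2MC_o)\delta\le|J|/2$. Moves never alter the state near $z=-\infty$, and the sequence $\ldots,p_{j-1},\pi_j,p_j,\ldots$ has variation $V$. By Proposition~\ref{prop:stab}, all pressures thus remain in $J$, and the scheme is defined for all $n$. Likewise, all velocities remain within $\delta+MV$ of $\tilde v(-\infty)$. A move changes $p_j$ by $|\gamma|$ and $v_j$ by at most $Mk_j|\gamma|$. Hence~\eqref{eq:equiv} and Proposition~\ref{prop:stab} yield
\begin{equation}
\label{eq:BV}
\wtv_\kappa\left(u^h(t,\cdot)\right)\le C_1\,,\qquad
k\tv\left(p^h(\cdot,z),\R^+\right)+\tv\left(v^h(\cdot,z),\R^+\right)\le C_1\,,
\end{equation}
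where $k$ refers to the fluid at $z$, and $C_1$ depends only on $M$.

\smallskip
\emph{Step 2: convergence.}
In this step $\kappa$ is fixed. Let $(\eta,\psi)$ be one of the pairs $\pm(\tau,-v)$, $\pm(v,p)$, or a convex entropy pair of one phase. Let $\chi\in\Ck1_c(\R^2)$ be nonnegative. In the entropy case, require $\chi$ to be supported in the interior of that phase and in $t>0$. Call $\eta^n_j$ the value of $\eta$ on $I_j$ at time $nh$, and $\psi^n_j$ the value of $\psi$ at the middle state issuing from $z_j$ at that time. The solutions to the Riemann problems satisfy $\partial_t\eta+\partial_z\psi\le0$. Integrating over one cell and one time step,
\[
|I_j|\left(\bar\eta^{n+1}_j-\eta^n_j\right)+h\left(\psi^n_{j+1}-\psi^n_j\right)\le0\,,
\qquad\mbox{where }\ \bar\eta^{n+1}_j=\int_0^1\eta^{n+1}_j\dd\vartheta_n\,.
\]
Multiply by $\chi(nh,z_j)$, sum over $n$ and $j$, and sum by parts. Since $\sum_j|\psi^n_j-\psi(u^n_j)|$ is bounded by a constant times $V$, and $u^0\to\tilde u$ in $\Lloc$, we get as $N\to\infty$
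\begin{equation}
\label{eq:cons}
\int_{\R^+}\!\int_\R\left(\eta(u^h)\,\partial_t\chi+\psi(u^h)\,\partial_z\chi\right)\dd z\dd t
+\int_\R\eta(\tilde u)\,\chi(0,z)\dd z\ge-\sum_nX_n+o(1)\,,
\end{equation}
where $X_n=\sum_j\chi(nh,z_j)\,|I_j|\,(\eta^{n+1}_j-\bar\eta^{n+1}_j)$.

Let the $\vartheta_n$ be independent and uniformly distributed. Each $X_n$ depends only on $\vartheta_0,\dots,\vartheta_n$ and has zero mean in $\vartheta_n$, so the $X_n$ are mutually orthogonal. Both $\eta^{n+1}_j$ and its mean differ from $\eta^n_j$ by $\Ord(|\alpha_j|+|\beta_j|)$, so $X_n=\Ord(h)$. Only $\Ord(1/h)$ of them are nonzero. Therefore $\mathbb E\left[(\sum_nX_n)^2\right]=\Ord(h)$. Along $N=2^\nu$ these expectations are summable, whence $\sum_nX_n\to0$ almost surely. Fix a sequence $\vartheta$ for which this holds for a countable dense family of triples $(\eta,\psi,\chi)$. Density refers to the uniform norm of $(\eta,\psi)$ on the compact set of states found in Step~1, and to the $\Ck1$ norm of $\chi$, with supports in any given compact set.

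By~\eqref{eq:BV}, $u^h$ is bounded in $\BV$ on bounded subsets of $\R^+\times\R$. So a subsequence converges in $\Lloc$, and also in $\Lloc$ on almost every horizontal and vertical line, to a limit $u^\kappa$. By~\eqref{eq:cons} and density, $u^\kappa$ satisfies the entropy inequalities and the weak form of~\eqref{eq:sys} with initial datum $\tilde u$. It also satisfies~\eqref{eq:BV} for a.e.~$t$ and a.e.~$z$.

\smallskip
\emph{Step 3: the estimates.}
By~\eqref{eq:a}, within each phase the increments of $\tau/k^2$ and of $p$ are comparable, up to a factor $M^2$. So~\eqref{eq:BV} gives all the variation bounds in \eqref{eq:est1}--\eqref{eq:est3}, for a.e.~$t$ and a.e.~$z$.

The Lipschitz bounds come from the following remark. Let $f,g$ be bounded, with $\partial_xf=\pm\partial_yg$ on a product $X\times Y$ of open intervals, and let $\tv(g(x,\cdot),Y)\le G$ for a.e.~$x$. For $\omega\in\Ck1_c(Y)$ with $|\omega|\le1$, the derivative of $x\mapsto\int f\omega\dd y$ is $\mp\int g\,\omega'\dd y$, which is bounded by $G$. Hence, after a change on a null set, $\|f(x_2,\cdot)-f(x_1,\cdot)\|_{\Lp1(Y)}\le G|x_2-x_1|$ for all $x_1,x_2\in\overline X$. Applying this to each equation in~\eqref{eq:sys}, in both directions, we obtain the following Lipschitz constants, with $\Ord(1)$ depending only on $M$:
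\[
\begin{array}{c|c|c}
\mbox{equation} & \mbox{in }t,\mbox{ for the }\Lp1\mbox{ norm in }z & \mbox{in }z,\mbox{ for the }\Lp1\mbox{ norm in }t\\[2pt]\hline
\rule{0pt}{11pt}\partial_tv=-\partial_zp & v:\ \Ord(1)\mbox{ on }\R & p:\ \Ord(1)\mbox{ on }\R\\[2pt]
\partial_t\tau=\partial_zv & \tau:\ \Ord(1)\,k\mbox{ on }\Omega & v:\ \Ord(1)\mbox{ on }\R\,,\ \ \Ord(1)\,\kappa\mbox{ on }\Liq
\end{array}
\]
Together with the comparison between $\tau/k^2$ and $p$, these are all the integral bounds in \eqref{eq:est1}--\eqref{eq:est3}. In particular, $u^\kappa$ is continuous in $t$ with values in $\Lloc$, and the weak formulation gives $u^\kappa(0,\cdot)=\tilde u$. By lower semicontinuity, the variation bounds extend to every $t$ and every $z$, the points $z=0$ and $z=m$ being approached from the gas.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:limit}]
Since $\tilde v$ is constant on $[0,m]$, we have $\wtv_\kappa(\tilde u)\le\delta$ for every $\kappa$, and Theorem~\ref{thm:kappa} applies. By Step~1, $p^\kappa$ takes values in $J$ and $v^\kappa$ is bounded uniformly in $\kappa$. In particular, $|\tau^\kappa-\bar\tau|=\Ord(\kappa^2)$ in the liquid.

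The bounds \eqref{eq:est1}--\eqref{eq:est2} hold with $k=1$ for $v^\kappa$ on $\R$ and for $p^\kappa$ on $\Gas$. So the slices of these functions, in either direction, lie in compact subsets of $\Lloc$ by Helly's Theorem, and they are equicontinuous in the other variable. The Ascoli--Arzel\`a Theorem gives item~1, and lower semicontinuity gives item~2. By strong convergence, $(p^*,v^*)$ is a weak entropy solution in the gas with initial datum $\tilde u$. As $p^*(\cdot,z)$ and $v^*(\cdot,z)$ are continuous in $z\in\Gas$, their values at $z=0$ and $z=m$ coincide for a.e.~$t$ with the traces at $0-$ and $m+$.

Since $\tv(v^\kappa(t,\cdot),\Liq)\le\kappa\Delta$, the function $v^*(t,\cdot)$ equals a constant $v_l(t)$ on $\Liq$, and $v_l(0)=v_o$. By item~2, $v_l$ is bounded and Lipschitz, and $v^*(\cdot,0)=v^*(\cdot,m)=v_l$. This is the last line of~\eqref{eq:lim}.

Finally, integrate the momentum equation from $0$ to $z\in[0,m]$. In the sense of distributions in $t$,
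\[
p^\kappa(\cdot,z)=p^\kappa(\cdot,0)-\frac{\mathrm d}{\mathrm dt}\int_0^zv^\kappa(\cdot,\zeta)\dd\zeta
\quad\longrightarrow\quad p^*(\cdot,0)-z\,\dot v_l\,.
\]
For $z=m$, the left hand side tends to $p^*(\cdot,m)$. Hence $m\,\dot v_l=p^*(\cdot,0)-p^*(\cdot,m)$, which completes item~3 and identifies the limit above with $p_l(\cdot,z)$. Since $p^\kappa$ is uniformly bounded, the convergence is weak$^\star$ in $\Lp\infty(\R^+)$ for each $z$. By dominated convergence in $z$, it is also weak$^\star$ in $\Lp\infty(\R^+\times\Liq)$.
\end{proof}

\end{document}
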